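\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LSS}{\mathrm{LSS}}
\newcommand{\DSS}{\mathrm{DSS}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lss}{lss}
\DeclareMathOperator{\dss}{dss}
\DeclareMathOperator{\supp}{supp}
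\DeclareMathOperator{\re}{Re}

\title{Lattice strict singularity over both fields\\
and the absence of a quantitative comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that lattice strictly singular and disjointly strictly singular
operators coincide over the complex field as well as the real field.
No convexity is needed: the domain may be any quasi-Banach lattice and
the target any topological vector space. An operator which is an
isomorphism on just the real span of a disjoint sequence is already an
isomorphism on an infinite-dimensional complex sublattice. This extends
a recent result of Ma for real Banach lattices. We also show that the
equality has no quantitative form. On a lattice renorming of $\ell_p$,
$1<p<\infty$, there are contractions which are isometric on the span of
a disjoint sequence, while their lower bounds on all infinite-dimensional
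sublattices are at most a prescribed positive number. Together, the two
results determine all possible pairs of the associated constants.
\end{abstract}

\section{Introduction}

Let $\K$ be $\R$ or $\C$, let $E$ be a quasi-Banach lattice over $\K$,
and let $T$ be a continuous linear operator from $E$ into a topological
vector space $X$. We say that $T$ \emph{fixes} a real- or complex-linear
subspace $H$ if $T|_H$ is a homeomorphism onto its image. The operator
is \emph{lattice strictly singular} (LSS) if it fixes no
infinite-dimensional closed sublattice, and \emph{disjointly strictly
singular} (DSS) if it fixes no subspace spanned by an infinite disjoint
sequence of nonzero vectors. The first condition amounts to testing only
positive disjoint sequences, whence
\[
 \DSS(E,X)\subseteq\LSS(E,X).
\]

DSS operators were introduced by Hern\'andez and Rodr\'iguez-Salinas
\cite{HR}. For Banach lattices, Flores, Hern\'andez and Raynaud
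\cite{FHR} showed that the super versions of the two classes agree.
Flores, L\'opez-Abad and Tradacete \cite{FLT} showed that equality of the
classes themselves is equivalent to additivity of LSS operators, and
proved it for several kinds of targets. Ma \cite{Ma} recently gave an
argument, presented there as a candidate proof, for all real Banach
lattices and real Banach targets. Section~12 of that paper leaves two
matters open: complex scalars, and a quantitative comparison of the two
properties. We settle the first positively and the second negatively.

\begin{theorem}[Main theorem]\label{thm:main}
For every real or complex quasi-Banach lattice $E$ and every topological
vector space $X$ over the same field,
\[
 \LSS(E,X)=\DSS(E,X).
\]
More precisely, suppose that $T:E\to X$ fixes the real span of a disjoint
sequence $(x_n)$ of nonzero vectors. Then there are
$\omega\in\{\pm1,\pm i\}\cap\K$, successive finite sets $I_k$ and numbers
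$a_n\geq0$ such that the positive disjoint sequence
\[
 y_k=\sum_{n\in I_k}a_n\bigl(\re(\omega x_n)\bigr)^+
\]
is equivalent to $\bigl(\sum_{n\in I_k}a_nx_n\bigr)_k$, and $T$ fixes its
closed $\K$-linear span.
\end{theorem}

When $E$ is a Banach lattice and $X$ a Banach space, put
\[
 \lss(T)=\sup_H\ \inf_{x\in H,\ \norm x=1}\norm{Tx},
\]
where $H$ runs over the infinite-dimensional closed sublattices. Define
$\dss(T)$ in the same way, with $H$ running over spans of infinite
disjoint sequences of nonzero vectors; for operational quantities of this
kind see \cite{GM21}. Then $\lss(T)\leq\dss(T)\leq\norm T$, and
Theorem~\ref{thm:main} says that the two constants vanish together. There
is no other relation between them.

\begin{theorem}[The possible constants]\label{thm:constants}
Let $1<p<\infty$ and $E_p=\ell_p(\ell_\infty^2)$, over either field.
Whenever $0<s\leq t$, there are a Banach space $X$ isomorphic to $\ell_p$
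and an operator $T:E_p\to X$ with
\[
 \lss(T)=s,\qquad \dss(T)=\norm T=t.
\]
Hence the pairs $(\lss(T),\dss(T))$ arising from contractions of Banach
lattices into Banach spaces form exactly the set
$\{(0,0)\}\cup\{(s,t):0<s\leq t\leq1\}$.
\end{theorem}

To prove Theorem~\ref{thm:main} we attach to a putative counterexample a
bounded linear relation $r\mapsto h$ between sequences of real vectors.
Over $\R$ it behaves like a projection. Over $\C$ it is given by
$T(r_n+ih_n)\to0$ and behaves like harmonic conjugation. We show that
such a relation cannot put a substantial part of $h$ outside the support
of $r$, because one can repeatedly discard half of $r$ without touching
that part of $h$. Over either field, the LSS property produces pairs
which violate this principle.

Two ideas come from Ma's paper: a lower estimate on the positive cone of
a quotient, and a doubling step which applies the same coefficients to
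several sequences \cite[Proposition~3.4 and Lemma~4.1]{Ma}. An earlier
form of the cone estimate is \cite[Lemma~2.2]{FLT}. Ma's chains are built
by splitting real coefficients according to sign. The support principle
replaces these chains and is what allows us to treat complex
coefficients. We do not assume any result of \cite{Ma} or \cite{FLT},
and we use neither duality nor reflexivity.

Theorem~\ref{thm:constants} rests on the asymptotic sets of Odell and
Schlumprecht \cite{OS}. We combine them with a coding in the manner of
Maurey--Rosenthal \cite{MR} and Gowers--Maurey \cite{GM}, followed by a
greedy selection. Distortion was used earlier by Gonz\'alez and
Martin\'on \cite{GM91} to separate other operational quantities.

Section~\ref{sec:prelim} sets up the notation for null sequences.
Section~\ref{sec:cone} introduces the two relations and proves their cone
estimates, and Section~\ref{sec:halving} proves the support principle.
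The main theorem and its consequences occupy Sections~\ref{sec:main}
and~\ref{sec:consequences}. Sections~\ref{sec:colours}
and~\ref{sec:constants} construct the operators of
Theorem~\ref{thm:constants}, and Section~\ref{sec:scope} discusses the
limits of the results.

\section{Preliminaries and null sequences}\label{sec:prelim}

A complex quasi-Banach lattice is the complexification $E_\R+iE_\R$ of a
real one, with $|z|=\sup_\vartheta\re(e^{i\vartheta}z)$ and
$\norm z=\norm{\,|z|\,}$. Its sublattices are the complexifications of
sublattices of $E_\R$. We write $x\perp y$ for $|x|\wedge|y|=0$. For
disjoint vectors over either field,
\begin{equation}\label{eq:modulus}
 \Bigl|\sum_nt_nx_n\Bigr|=\sum_n|t_n|\,|x_n|.
\end{equation}
A positive disjoint sequence thus spans a sublattice. Conversely, every
infinite-dimensional Archimedean vector lattice contains an infinite
disjoint sequence of nonzero positive vectors \cite{LZ}. An operator
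which fixes a subspace also fixes its closure.

A \emph{gauge} on a quasi-normed space $Y$ over $\K$ is a continuous
$F$-seminorm, that is, a function $\rho:Y\to[0,\infty)$ with
\[
 \rho(x+y)\leq\rho(x)+\rho(y),\qquad
 \rho(\lambda x)\leq\rho(x)\quad(\lambda\in\K,\ |\lambda|\leq1),
\]
such that $\norm{x_n}\to0$ implies $\rho(x_n)\to0$. Note that
$\rho(\lambda x)\leq\lceil|\lambda|\rceil\rho(x)$. A sequence is
\emph{$\rho$-null} if $\rho(x_n)\to0$. The topology of $Y$ is itself given
by a gauge, so statements about $\rho$-null sequences also apply to
norm-null sequences.

We say that $\rho$ \emph{fixes} a subspace $H$ if its infimum on the unit
sphere of $H$ is positive. Equivalently, all $\rho$-null sequences in $H$
are norm-null. Every vector topology is generated by its continuous
$F$-seminorms (see \cite{Jarchow}). Consequently $T:Y\to X$ fixes $H$ if
and only if the gauge $\nu\circ T$ fixes $H$ for some continuous
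$F$-seminorm $\nu$ on $X$.

From now on $U$ is the real space $c_{00}$ with a lattice quasi-norm,
$U_\C$ is its complexification, and $U_\R=U$. A \emph{positive block
sequence} consists of nonzero positive vectors of $c_{00}$ with
successive supports. A gauge on $U_\K$ is \emph{singular} if it fixes the
$\K$-span of no positive block sequence. Such a span is again a space of
the form $U_\K$, and the restriction of a singular gauge to it is
singular.

Let $\cS$ be the vector lattice of all sequences $x=(x_n)$ in $U$ with
$\min\supp x_n\to\infty$, where $\min\emptyset=\infty$. Operations, order
and disjointness in $\cS$ are termwise, and its members need not be
bounded. Finitely many sequences are \emph{aligned} if there are nonempty
finite sets $I_1<I_2<\cdots$ such that all their $n$th terms are supported
in $I_n$. Any finitely many members of $\cS$ are aligned along a common
subsequence.

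A \emph{blocking} is a sequence $a=(a_k)$ in real or complex $c_{00}$
which is aligned and satisfies $\sup_k\norm{a_k}_\infty<\infty$. Zero
terms are allowed. For a sequence $x$ and $t\in c_{00}$ write
\[
 x\cdot t=\sum_nt(n)x_n,\qquad x*a=(x\cdot a_k)_k.
\]
If $x,y$ are aligned and $a,b$ are blockings, then
\begin{equation}\label{eq:rules}
 |x*a|=|x|*|a|,\qquad\text{and}\qquad
 x\perp y\ \Longrightarrow\ x*a\perp y*b.
\end{equation}

\begin{lemma}[Persistence]\label{lem:persist}
If $\rho$ is a gauge and $\sum_n\rho(x_n)<\infty$, then $x*a$ is
$\rho$-null for every blocking $a$ with entries in the scalar field.
\end{lemma}
\begin{proof}
Let the integer $M$ bound the entries of $a$. Since
$\supp a_k\subseteq[k,\infty)$, we have
$\rho(x\cdot a_k)\leq M\sum_{n\geq k}\rho(x_n)$.
\end{proof}

Suppose that finitely many sequences are under consideration, together
with finitely many statements that sequences formed from them are null
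for certain gauges. To \emph{thin} is to pass to a common subsequence
along which the sequences are aligned and the gauge values in question
are summable. By Lemma~\ref{lem:persist}, these statements then survive
the application of any one blocking to all the sequences. They also
survive \emph{rescaling}, by which we mean multiplying all $n$th terms by
the same number $\lambda_n>0$, where $\sup_n\lambda_n<\infty$.

\begin{lemma}[Null blocks]\label{lem:small}
Let $\rho$ be a singular gauge on $U_\K$ and let $u$ be a positive block
sequence with $\inf_n\norm{u_n}>0$. There is a blocking $a$ with entries
in $\K$ such that $u*a$ is normalized and $\rho$-null.
\end{lemma}
\begin{proof}
The gauge fixes the span of no tail of $u$. We may therefore choose
successively supported $a_k$ with $\norm{u\cdot a_k}=1$ and
$\rho(u\cdot a_k)<1/k$. By \eqref{eq:modulus},
$|a_k(n)|\,\norm{u_n}\leq1$, so the entries are bounded.
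\end{proof}

\section{Positive-cone estimates for linear relations}\label{sec:cone}

A gauge $\rho$ on the real space $U\times U$ determines a linear subspace
\[
 \Gamma=\{(r,h)\in\cS\times\cS:\rho(r_n,h_n)\to0\}.
\]
For $x,y\in\cS$ write $x\equiv y$ if $(x-y,h)\in\Gamma$ for some
$h\in\cS$. This is congruence modulo a linear subspace. When we thin with
respect to a congruence, a witness $h$ is included among the sequences.
Afterwards $x*a\equiv y*a$ for every real blocking $a$.

Call $\Gamma$ \emph{admissible} if it has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item If $(r,h)\in\Gamma$ and $r$ is norm-null, then $h$ is norm-null.
\item If $(u,h)\in\Gamma$ and $u\geq0$, then $u$ is norm-null.
\item For each positive block sequence $u$ with $\inf_n\norm{u_n}>0$,
there are real blockings $a,b$ such that $u*a$ is normalized and
$(u*a,u*b)\in\Gamma$.
\end{enumerate}

\begin{lemma}[Uniform constants]\label{lem:uniform}
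If $\Gamma$ is admissible, there is $K\geq1$ such that
\begin{align}
 \limsup_n\norm{h_n}&\leq K\limsup_n\norm{r_n}
   &&\text{whenever }(r,h)\in\Gamma,\label{eq:bounded}\\
 \limsup_n\norm{u_n}&\leq K\limsup_n\norm{v_n}
   &&\text{whenever }0\leq u\equiv v.\label{eq:cone}
\end{align}
Both inequalities also hold with $\liminf$ on both sides.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:bounded} fails with $K=j$ for every $j\in\N$.
Multiply the $j$th offending pair by a constant so that
$\limsup\norm{h_n}>1$ and $\limsup\norm{r_n}<1/j$. A suitable term of this
pair gives vectors $\tilde r_j,\tilde h_j$ supported in $[j,\infty)$ with
\[
 \norm{\tilde h_j}>1,\qquad \norm{\tilde r_j}<1/j,\qquad
 \rho(\tilde r_j,\tilde h_j)<1/j.
\]
These vectors contradict (A1).

If \eqref{eq:cone} fails for every $K$, the same selection gives
$\tilde u_j\geq0$, $\tilde v_j$ and $\tilde h_j$ supported in $[j,\infty)$
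with $\norm{\tilde u_j}>1$, $\norm{\tilde v_j}<1/j$ and
$\rho(\tilde u_j-\tilde v_j,\tilde h_j)<1/j$. Since
$\rho(\tilde v_j,0)\to0$, we get $(\tilde u,\tilde h)\in\Gamma$, contrary
to (A2).

For the last assertion, pass to a subsequence along which the norms on
the right tend to their lower limit.
\end{proof}

We shall use one instance several times. If $(r,h)\in\Gamma$ and $r$ is
normalized, then $r\equiv0$, and so
\begin{equation}\label{eq:parts}
 r^+\equiv r^-,\qquad |r|\equiv2r^+\equiv2r^-,\qquad
 \liminf_n\norm{r_n^+}\geq\frac1{2K}.
\end{equation}

\begin{lemma}[The relation of two real gauges]\label{lem:realrel}
Let $\alpha,\beta$ be singular gauges on $U$ whose sum fixes $U$. Then
$\rho(r,h)=\alpha(h)+\beta(r-h)$ determines an admissible relation.
\end{lemma}
\begin{proof}
If $(r,h)\in\Gamma$ and $r$ is norm-null, then $h$ is both $\alpha$-null
and $\beta$-null. This gives (A1). For (A3), apply Lemma~\ref{lem:small}
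to $\beta$ and take $b=0$.

Suppose that $(u,h)$ violates (A2). After passing to a subsequence and
rescaling, $u$ is normalized. Thin, and choose a real blocking $a$ such
that $u*a$ is normalized and $\alpha$-null. The sequence $h*a$ is
$\alpha$-null and $(u-h)*a$ is $\beta$-null. Hence $(u-h)*a$ is null for
both gauges, and therefore norm-null. So is $(u-h)*|a|$, which has the
same modulus. It follows that the normalized positive block sequence
\[
 u*|a|=(u-h)*|a|+h*|a|
\]
is $\alpha$-null. Thin it and apply Lemma~\ref{lem:small} to $\beta$. The
result is a normalized sequence which is null for $\alpha+\beta$, a
contradiction.
\end{proof}

\begin{lemma}[The relation of a complex gauge]\label{lem:complexrel}
Let $\tau$ be a singular gauge on $U_\C$ which fixes the real subspace
$U$. Then $\rho(r,h)=\tau(r+ih)$ determines an admissible relation.
\end{lemma}
\begin{proof}
Property (A1) follows from $\tau(h_n)\leq\tau(r_n+ih_n)+\tau(r_n)$.

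Let $u$ be as in (A3). Lemma~\ref{lem:small} gives a blocking $c=a+ib$,
with $a,b$ real, such that $u*c$ is normalized and $\tau$-null. As
$-i\,u*c$ is also $\tau$-null,
\begin{equation}\label{eq:rotate}
 (u*a,\,u*b)\in\Gamma,\qquad (u*b,\,-u*a)\in\Gamma.
\end{equation}
If $u*a$ were norm-null, (A1) would make $u*c$ norm-null. We can
therefore pass to a subsequence of $c$ and rescale it to make $u*a$
normalized. This proves (A3).

Suppose that $(u,h)$ violates (A2). As before, assume that $u$ is
normalized, and thin. Choose $c=a+ib$ with $u*c$ normalized and
$\tau$-null. Subtracting the pairs in \eqref{eq:rotate} from $(u*a,h*a)$
and $(u*b,h*b)$ gives
\[
 (0,\ h*a-u*b)\in\Gamma,\qquad (0,\ h*b+u*a)\in\Gamma.
\]
The second entries are the real and imaginary parts of $(h+iu)*c$, so
this sequence is norm-null by (A1). But its modulus is
$|h+iu|*|c|\geq|u*c|$, and $u*c$ is normalized.
\end{proof}

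\section{Halving and a support principle}\label{sec:halving}

In this section $\Gamma$ is admissible and $K$ is as in
Lemma~\ref{lem:uniform}. Fix $\lambda>0$. A \emph{$\lambda$-system of
order $m$} is an aligned quadruple $(r,h,s,w)$ in $\cS$ such that
\begin{enumerate}[label=(\alph*)]
\item $(r,h)\in\Gamma$ and $r$ is normalized;
\item $s\perp r$ and $|s|\leq|h|$;
\item $2^m|r|\equiv w$;
\item $\norm{s\cdot t}\geq\lambda\norm{w\cdot t}$ for all real
$t\in c_{00}$.
\end{enumerate}
Here $s$ is a part of $h$ lying off the support of $r$, and $w$ records
the size that $r$ had before it was halved $m$ times.

\begin{lemma}[Halving]\label{lem:halving}
There is no $\lambda$-system of any order $m\geq0$.
\end{lemma}
\begin{proof}
\textit{Bound on the order.} For a system of order $m$, apply in turn
\eqref{eq:cone}, properties (d) and (b), and \eqref{eq:bounded}. This
yields
\[
 2^m\leq K\limsup_n\norm{w_n}
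 \leq\frac K\lambda\limsup_n\norm{h_n}\leq\frac{K^2}\lambda.
\]
It is thus enough to turn a system of order $m$ into one of order $m+1$
with the same $\lambda$.

\textit{Raising the order.} By \eqref{eq:parts} and (c),
\begin{equation}\label{eq:three}
 (r,h)\in\Gamma,\qquad r^+\equiv r^-,\qquad 2^{m+1}r^-\equiv w.
\end{equation}
Thin with respect to these three statements, arranging also that
$\inf_n\norm{r_n^+}>0$. By (A3) there are real blockings $a,b$ such that
$r^+*a$ is normalized and $(r^+*a,r^+*b)\in\Gamma$. Set
\[
 r'=-r^-*a,\qquad h'=h*a-r^+*b,\qquad s'=s*a,\qquad w'=w*|a|.
\]
Then
\[
 (r',h')=(r*a,h*a)-(r^+*a,r^+*b)\in\Gamma.
\]

By \eqref{eq:rules}, $s'$ is disjoint from both $r'$ and $r^+*b$. In
particular $h'_k$ agrees with $h\cdot a_k$ on the support of $s'_k$. Since
$|s'|\leq|h*a|$, property (b) holds for the new sequences. The last
congruence in \eqref{eq:three} gives
\[
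 2^{m+1}|r'|=2^{m+1}r^-*|a|\equiv w',
\]
which is (c) with order $m+1$. Given $t\in c_{00}$, put
$t'=\sum_kt(k)a_k$. Then $s'\cdot t=s\cdot t'$ and, by disjointness,
$|w'\cdot t|=|w\cdot t'|$. Hence (d) is inherited.

Finally, $r^+*|a|$ is positive and normalized, and it is congruent to
$r^-*|a|=|r'|$. Lemma~\ref{lem:uniform} gives
$\liminf_k\norm{r'_k}\geq1/K$. Pass to a subsequence along which the four
new sequences are aligned and $\norm{r'_k}\geq1/(2K)$, and rescale by
$\norm{r'_k}^{-1}$. This gives (a) and preserves (b)--(d).
\end{proof}

\begin{lemma}[Removing the outside part]\label{lem:outside}
Let $r,h,s,v\in\cS$ be aligned, and suppose that $(r,h)\in\Gamma$,
$s\perp r$, $|s|\leq|h|$ and $|r|\leq v$, with $v$ normalized. Then there
is a blocking $a\geq0$ such that $v*a$ is normalized and $s*a$ is
norm-null.
\end{lemma}
\begin{proof}
Suppose that for some $\lambda>0$ we have
$\norm{s\cdot t}\geq\lambda\norm{v\cdot t}$ for all $t\geq0$. By
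\eqref{eq:modulus} this extends to all real $t\in c_{00}$. In particular
$\norm{h_n}\geq\lambda$, so $\liminf\norm{r_n}\geq\lambda/K$. Drop
finitely many terms and rescale by $\norm{r_n}^{-1}$. Since $|r|\leq v$,
the quadruple $(r,h,s,|r|)$ becomes a $\lambda$-system of order $0$,
contrary to Lemma~\ref{lem:halving}.

The same argument applies to every tail of the four sequences. We can
therefore choose successively supported $a_k\geq0$ with
$\norm{v\cdot a_k}=1$ and $\norm{s\cdot a_k}<1/k$. Their entries are at
most $1$ by \eqref{eq:modulus}.
\end{proof}

\begin{proposition}[Support principle]\label{prop:support}
Let $u,v\in\cS$ be positive, with $u\perp v$ and $u\equiv v$. Suppose that
$(r^j,h^j)\in\Gamma$ and $|r^j|\leq v$ for $1\leq j\leq d$, and that
$u\leq\sum_{j=1}^d|h^j|$. Then $u$ is norm-null.
\end{proposition}
\begin{proof}
Otherwise $v$ is not norm-null, by \eqref{eq:cone}. After passing to a
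subsequence and rescaling, we may assume that $v$ is normalized. Let
$s_n^j$ be the restriction of $h_n^j$ to $\supp u_n$. For all $j$ we have
\begin{equation}\label{eq:list}
 (r^j,h^j)\in\Gamma,\quad |r^j|\leq v,\quad s^j\perp v,\quad
 |s^j|\leq|h^j|,\quad 0\leq u\leq\sum_l|s^l|,\quad u\equiv v.
\end{equation}
Thin, apply Lemma~\ref{lem:outside} to $r^1,h^1,s^1,v$, and apply the
resulting positive blocking to every sequence in \eqref{eq:list}. All of
\eqref{eq:list} remains true, $v$ remains normalized, and $s^1$ becomes
norm-null. Repeat this for $j=2,\ldots,d$, including in each thinning the
statements that $s^1,\ldots,s^{j-1}$ are norm-null.

At the end every $s^j$ is norm-null, and hence so is $u$. As
$0\leq v\equiv u$ and $v$ is normalized, this contradicts
\eqref{eq:cone}.
\end{proof}

\section{Singular gauges and the main theorem}\label{sec:main}

For continuous seminorms on a normed lattice, the next statement is the
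additivity result of \cite{Ma}. The theorem after it is the step that
crosses from $\C$ to $\R$.

\begin{theorem}[Real sums]\label{thm:sum}
The sum of two singular gauges $\alpha,\beta$ on $U$ is singular.
\end{theorem}
\begin{proof}
If not, we may restrict to the span of a positive block sequence and
assume that $\alpha+\beta$ fixes $U$. Let $\Gamma$ be the relation of
Lemma~\ref{lem:realrel}. Lemma~\ref{lem:small} provides a normalized
$\alpha$-null $r\in\cS$, and then $(r,r)\in\Gamma$.

Thin. In view of \eqref{eq:parts}, we can choose a real blocking $a$ such
that $r^+*a$ is normalized and $\beta$-null. Thus $(r^+*a,0)\in\Gamma$,
and subtraction from $(r*a,r*a)$ gives
\[
 (-r^-*a,\ r*a)\in\Gamma.
\]
Proposition~\ref{prop:support} applies to this pair, with $d=1$,
$u=r^+*|a|$ and $v=r^-*|a|$. It makes the normalized sequence $u$
norm-null, which is absurd.
\end{proof}

\begin{theorem}[Real coefficients suffice]\label{thm:real}
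The restriction to $U$ of a singular gauge $\tau$ on $U_\C$ is singular.
\end{theorem}
\begin{proof}
If not, we may restrict to the complex span of a positive block sequence
and assume that $\tau$ fixes $U$. Let $\Gamma$ be the relation of
Lemma~\ref{lem:complexrel}. By (A3) there is $(r,h)\in\Gamma$ with $r$
normalized.

Thin. By \eqref{eq:parts} and Lemma~\ref{lem:small}, there is a blocking
$c=a+ib$, with $a,b$ real, such that $r^+*c$ is normalized and
$\tau$-null. Subtract the pairs \eqref{eq:rotate}, formed with $r^+$ in
place of $u$, from $(r*a,h*a)$ and $(r*b,h*b)$. We obtain two members of
$\Gamma$:
\[
 (r^1,h^1)=(-r^-*a,\ h*a-r^+*b),\qquad
 (r^2,h^2)=(-r^-*b,\ h*b+r^+*a).
\]
Put $u=r^+*|c|$ and $v=r^-*|c|$. These sequences are positive and
disjoint, and $u\equiv v$ because $|c|$ is a real blocking. Moreover
$|r^1|,|r^2|\leq v$, and
\[
 |h^1|+|h^2|\geq|h^1+ih^2|=|(h+ir^+)*c|=|h+ir^+|*|c|\geq u.
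\]
By Proposition~\ref{prop:support}, $u$ is norm-null. But $u=|r^+*c|$ is
normalized.
\end{proof}

\begin{corollary}[Selection of one gauge]\label{cor:select}
If $\tau_1,\ldots,\tau_d$ are gauges on $U_\K$ whose sum fixes the real
space $U$, then some $\tau_j$ fixes the $\K$-span of a positive block
sequence.
\end{corollary}
\begin{proof}
Otherwise each $\tau_j|_U$ is singular, by Theorem~\ref{thm:real} when
$\K=\C$. Their sum is then singular by Theorem~\ref{thm:sum}, and cannot
fix $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the second assertion needs proof, since it gives
$\LSS\subseteq\DSS$. By \eqref{eq:modulus}, $\norm t=\norm{x\cdot t}_E$ is
a lattice quasi-norm on $c_{00}$; call the resulting space $U_\K$. For
$\omega\in\Omega=\{\pm1,\pm i\}\cap\K$ define a $\K$-linear map
$R_\omega:U_\K\to E$ by
\[
 R_\omega t=\sum_nt(n)\bigl(\re(\omega x_n)\bigr)^+.
\]
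Since $(\re(\omega x_n))^+\leq|x_n|$, we have
$\norm{R_\omega t}\leq\norm t$. Also
$x\cdot t=\sum_{\omega\in\Omega}\overline\omega R_\omega t$.

Choose a continuous $F$-seminorm $\nu$ on $X$ such that $\nu\circ T$ fixes
the real span of $(x_n)$. The gauges $\tau_\omega=\nu\circ TR_\omega$
satisfy $\sum_\omega\tau_\omega(t)\geq\nu(T(x\cdot t))$, so their sum
fixes $U$. By Corollary~\ref{cor:select}, some $TR_\omega$ fixes the
$\K$-span $H$ of a positive block sequence $(b_k)$. Then $R_\omega$ fixes
$H$ and $T$ fixes $R_\omega(H)$, together with its closure. The vectors
$y_k=R_\omega b_k$ have all the stated properties.
\end{proof}

\section{Consequences for operators and sequences}\label{sec:consequences}

\begin{corollary}[Sums and change of field]\label{cor:ops}
Let $E$ and $X$ be as in Theorem~\ref{thm:main}. Then $\LSS(E,X)$ is a
linear space. If $\K=\C$, an operator $T:E\to X$ is LSS if and only if the
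real-linear operator $T|_{E_\R}$ is LSS, and likewise for DSS.
\end{corollary}
\begin{proof}
Suppose that $T_1+T_2$ fixes the span of a positive disjoint sequence,
and identify that span with $U_\K$. For a suitable $\nu$, the gauge
$\nu\circ T_1+\nu\circ T_2$ fixes $U$. By Corollary~\ref{cor:select}, one
of $T_1,T_2$ is not LSS.

If $T$ fixes a complex sublattice, it fixes its real part. Conversely, if
$T$ fixes the real span of a disjoint sequence in $E_\R$, it fixes an
infinite-dimensional complex sublattice by Theorem~\ref{thm:main}.
\end{proof}

In particular, the selection and nuclear perturbation results for DSS
operators in \cite[Sections~9--11]{Ma} apply to LSS operators on Banach
lattices over either field.

Call a sequence $(z_n)$ of nonzero vectors in a quasi-Banach space
\emph{unconditional over $\K$} if, for some $C$, we have
$\norm{z\cdot s}\leq C\norm{z\cdot t}$ whenever $s,t\in c_{00}$ have
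entries in $\K$ and $|s|\leq|t|$. In a complex space, unconditionality
over $\R$ does not even imply complex linear independence, as
$(e_1,ie_1,e_2,ie_2,\ldots)$ in $\ell_2$ shows.

\begin{corollary}[Unconditional positive blocks]\label{cor:blocks}
Let $X$ be a quasi-Banach space over $\K$ and let $z=(z_n)$ be
unconditional over $\R$. Suppose that $z=x^1+\cdots+x^d$, where the
sequences $x^j$ satisfy $\norm{x^j\cdot t}\leq C\norm{z\cdot t}$ for all
real $t\in c_{00}$. Then there are an index $j$ and a positive block
sequence $a$ such that $x^j*a$ and $z*a$ are equivalent and unconditional
over $\K$.

In particular, a sequence in a complex quasi-Banach space which is
unconditional over $\R$ has a positive block sequence which is
unconditional over $\C$.
\end{corollary}
\begin{proof}
Define $U$ by
$\norm t=\sup\{\norm{z\cdot s}:s\text{ real},\ |s|\leq|t|\}$. The maps
$A_jt=x^j\cdot t$ are bounded on $U$, hence on $U_\K$, and $J=\sum_jA_j$
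fixes $U$. By Corollary~\ref{cor:select}, some $A_j$ fixes the $\K$-span
of a positive block sequence. Apply that corollary again inside this
span, now to $J$ alone. We obtain a positive block sequence $a$ whose
$\K$-span is fixed by both $A_j$ and $J$. Thus $x^j*a$ and $z*a$ are both
equivalent to the disjoint sequence $a$ in $U_\K$.
\end{proof}

This extends \cite[Theorem~6.5]{Ma}. It also shows that all real and
complex quasi-Banach spaces have the unconditional decomposition property
of \cite[Definition~2.6]{FLT}.

\section{Coloured vectors in \texorpdfstring{$\ell_p$}{lp}}
\label{sec:colours}

Fix $1<p<\infty$ and let $p'$ be the conjugate exponent. A subset of the
unit sphere of real $\ell_2$ is \emph{asymptotic} if it is at distance
zero from the unit sphere of every infinite-dimensional closed subspace.
We use the following result.

\begin{theorem}[Odell--Schlumprecht \cite{OS}]\label{thm:OS}
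For every $\eta>0$ there are asymptotic subsets $A_1,A_2,\ldots$ of the
unit sphere of $\ell_2$ such that $\langle|x|,|x'|\rangle\leq\eta$
whenever $x\in A_j$, $x'\in A_l$ and $j\neq l$.
\end{theorem}

These are the nearly orthogonal sets $C_k$ of \cite[Sections~1 and~3]{OS},
with finitely many omitted. They are invariant under changes of sign of
the coordinates, so near orthogonality holds for the moduli.

\begin{lemma}[Almost disjoint positive sets]\label{lem:sets}
For every $\eta>0$ there are sets $D_1,D_2,\ldots$ of finitely supported
positive unit vectors of $\ell_p$ such that each $D_j$ meets the span of
every positive block sequence, and $\norm{y\wedge y'}_p\leq3\eta$ whenever
$y\in D_j$, $y'\in D_l$ and $j\neq l$.
\end{lemma}
\begin{proof}
Take the sets $A_j$ for the constant $\eta^p$. Let $D_j$ consist of the
finitely supported positive unit vectors at distance less than $\eta$
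from $\{|x|^{2/p}:x\in A_j\}$. For $x\in A_j$ and $x'\in A_l$ with
$j\neq l$,
\[
 \norm{\,|x|^{2/p}\wedge|x'|^{2/p}}_p^p
 =\norm{\,|x|\wedge|x'|\,}_2^2\leq\langle|x|,|x'|\rangle\leq\eta^p,
\]
which gives the bound $3\eta$.

Given a positive block sequence $(w_n)$, there are unit vectors $z$ of
$\ell_2$ in the span of $(w_n^{p/2})$ arbitrarily close to $A_j$. The
vector $|z|^{2/p}$ lies in the span of $(w_n)$. Since the Mazur map is
uniformly continuous on the sphere, it belongs to $D_j$ once $z$ is close
enough to $A_j$.
\end{proof}

Let $\Theta$ be a nonempty finite set. A \emph{colouring} is a map
$\theta:\N\to\Theta$. The next lemma attaches vectors to colourings so
that two of the vectors hardly overlap where their colourings disagree.

\begin{lemma}[Coding a colouring]\label{lem:coding}
For every $\delta>0$ there is a family $\cW$ of pairs $(w,\theta)$, with
$w$ a positive unit vector of $\ell_p$ and $\theta$ a colouring, such
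that:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item for each colouring $\theta$, the span of every positive block
sequence contains some $w$ with $(w,\theta)\in\cW$;
\item $\norm{(w\wedge w')\one_{\{\theta\neq\theta'\}}}_p\leq\delta$ for
all $(w,\theta),(w',\theta')\in\cW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $N\in\N$ and then $\eta>0$ with $N^{-1}+N(3\eta)^p\leq\delta^p$,
and take the sets $D_j$ of Lemma~\ref{lem:sets}. Fix an injection $\sigma$
into $\N$ from the set of pairs consisting of a positive integer and a
finite, possibly empty, word over $\Theta$. Put $(w,\theta)$ in $\cW$ if
\[
 w=N^{-1/p}(y_1+\cdots+y_N),
\]
where, for some $0=n_0<n_1<\cdots<n_N$,
\[
 \supp y_k\subseteq(n_{k-1},n_k],\qquad y_k\in D_{j_k},\qquad
 j_k=\sigma\bigl(k,\theta|_{[1,n_{k-1}]}\bigr).
\]
Property (W1) follows by choosing $y_1,n_1,y_2,n_2,\ldots$ in turn, each
$y_k$ in the span of a tail of the given block sequence.

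For (W2), mark the data of $(w',\theta')$ with primes. We may assume that
$\theta\neq\theta'$; let $i_0$ be the first coordinate at which they
differ. The vectors $y_k\wedge y'_l$ are pairwise disjoint, so
\[
 \norm{(w\wedge w')\one_{\{\theta\neq\theta'\}}}_p^p
 =\frac1N\sum_{k,l=1}^N
   \norm{(y_k\wedge y'_l)\one_{\{\theta\neq\theta'\}}}_p^p.
\]
A term with $j_k\neq j'_l$ is at most $(3\eta)^p$. If $j_k=j'_l$, then
injectivity of $\sigma$ gives $k=l$ and $n_{k-1}=n'_{k-1}<i_0$. Such a
term vanishes unless also $i_0\leq n_k$. This happens for at most one
$k$, and that term is at most $1$. The right side is therefore at most
$N^{-1}+N(3\eta)^p$.
\end{proof}

\begin{lemma}[One colouring for each functional]\label{lem:greedy}
Let $0<\varepsilon<1$ and let $\cW$ satisfy \textup{(W2)} with
$\delta=\varepsilon^{p'}$. For every $f$ in the unit ball of real or
complex $\ell_{p'}$, there is a colouring $\varphi_f$ such that
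\begin{equation}\label{eq:greedy}
 \bigl\langle|f|,\ w\one_{\{\theta\neq\varphi_f\}}\bigr\rangle
 \leq2\varepsilon\qquad\text{for all }(w,\theta)\in\cW.
\end{equation}
\end{lemma}
\begin{proof}
Start with $g_0=0$. For as long as possible, choose
$(w^m,\theta^m)\in\cW$ with
$\langle|f|,(w^m-g_{m-1})^+\rangle>\varepsilon$, and put
$g_m=g_{m-1}\vee w^m$. After $m$ steps,
\[
 m\varepsilon\leq\langle|f|,g_m\rangle\leq\norm{g_m}_p\leq m^{1/p}.
\]
So the process ends at some $m$ with $0\leq m\leq\varepsilon^{-p'}$. Write
$g=g_m$. For each $i\in\supp g$, choose $j\leq m$ with $g(i)=w^j(i)$ and
set $\varphi_f(i)=\theta^j(i)$. Define $\varphi_f$ arbitrarily elsewhere.

Let $(w,\theta)\in\cW$. Since the process has ended,
$\langle|f|,(w-g)^+\rangle\leq\varepsilon$. By the choice of $\varphi_f$
and (W2),
\[
 \norm{(w\wedge g)\one_{\{\theta\neq\varphi_f\}}}_p^p
 \leq\sum_{j=1}^m\norm{(w\wedge w^j)\one_{\{\theta\neq\theta^j\}}}_p^p
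 \leq\varepsilon^{-p'}\varepsilon^{pp'}=\varepsilon^p.
\]
Now use $w=(w-g)^++w\wedge g$ and H\"older's inequality.
\end{proof}

\section{The values of the two constants}\label{sec:constants}

We view $E_p$ as the lattice of pairs $(u,v)\in\ell_p\times\ell_p$ with
$\norm{(u,v)}=\norm{\,|u|\vee|v|\,}_p$. On $\ell_\infty^2$, each functional
$(\xi,\zeta)\mapsto(1-\varphi)\xi-\varphi\zeta$, $0\leq\varphi\leq1$, has
norm one and takes the value $1$ at $(1,-1)$. Any given positive vector is
annihilated by one of them. The colourings $\varphi_f$ tell us which of
these functionals to use at each coordinate.

\begin{proposition}[A seminorm that is small somewhere in every sublattice]
\label{prop:seminorm}
For every $0<\varepsilon<1$ there is a seminorm $\pi\leq\norm\cdot$ on
$E_p$ such that $\pi(u,-u)=\norm{(u,-u)}$ for all $u\in\ell_p$, while
every infinite-dimensional closed sublattice contains a positive
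$x\neq0$ with $\pi(x)\leq7\varepsilon\norm x$.
\end{proposition}
\begin{proof}
Let $\Theta\subset[0,1]$ be a finite $\varepsilon$-net. Take $\cW$ from
Lemma~\ref{lem:coding} with $\delta=\varepsilon^{p'}$, and the colourings
$\varphi_f$ from Lemma~\ref{lem:greedy}. With products taken
coordinatewise, define
\[
 \pi(u,v)=\sup_{\norm f_{p'}\leq1}
 \bigl|\langle f,\ (1-\varphi_f)u-\varphi_fv\rangle\bigr|.
\]
This is a seminorm. Since $|(1-\varphi_f)u-\varphi_fv|\leq|u|\vee|v|$, it
is dominated by the norm. For $v=-u$ the vector paired with $f$ is $u$,
so $\pi(u,-u)=\norm u_p=\norm{(u,-u)}$.

Let $(x_n)$ be a normalized positive disjoint sequence in a given
infinite-dimensional closed sublattice. Each point of $\N\times\{1,2\}$
lies in the support of at most one $x_n$. After passing to a subsequence
and truncating, we get vectors $(u_n,v_n)$ such that
\[
 0\leq(u_n,v_n)\leq x_n,\qquad
 \sum_n\norm{x_n-(u_n,v_n)}\leq\varepsilon,
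\]
and $w_n=u_n+v_n$ is a positive block sequence. Choose a colouring
$\theta$ with $|\theta(i)-u_n(i)/w_n(i)|\leq\varepsilon$ for all $n$ and
all $i\in\supp w_n$. By (W1) there is a finite sum $w=\sum_nc_nw_n$ with
$(w,\theta)\in\cW$, and necessarily $c_n\geq0$.

Put $(u,v)=\sum_nc_n(u_n,v_n)$. Then $u+v=w$ and
$|u-\theta w|\leq\varepsilon w$. For every $f$,
\[
 |(1-\varphi_f)u-\varphi_fv|=|u-\varphi_fw|
 \leq\varepsilon w+w\one_{\{\theta\neq\varphi_f\}},
\]
so \eqref{eq:greedy} gives $\pi(u,v)\leq3\varepsilon$. The vector
$x=\sum_nc_nx_n$ lies in the sublattice and satisfies
$\norm x\geq\norm{(u,v)}\geq\frac12\norm w_p=\frac12$. Since
$c_n\leq\norm x$ for all $n$, we also have
$\norm{x-(u,v)}\leq\varepsilon\norm x$. Therefore
$\pi(x)\leq3\varepsilon+\varepsilon\norm x\leq7\varepsilon\norm x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Apply Proposition~\ref{prop:seminorm} with $\varepsilon=s/(7t)$. Let $X$
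be $E_p$ with the equivalent norm $\max\{t\pi(x),s\norm x\}$, and let $T$
be the identity map. Then $s\norm x\leq\norm{Tx}\leq t\norm x$ for all
$x$.

The upper bound is attained throughout the span of the disjoint vectors
$(e_n,-e_n)$, so $\dss(T)=\norm T=t$. The lower bound is attained at a
nonzero vector of every infinite-dimensional closed sublattice, so
$\lss(T)=s$. Finally, the zero operator gives the pair $(0,0)$, and
Theorem~\ref{thm:main} excludes the pairs $(0,t)$ with $t>0$.
\end{proof}

\section{Scope, sharpness, and an open direction}\label{sec:scope}

By Theorem~\ref{thm:constants}, no inequality $\lss(T)\geq\Phi(\dss(T))$
can hold for all contractions if $\Phi$ is positive at even one point of
$(0,1]$. The same is true with the usual lattice $\ell_2$ as domain and
$\Phi$ required to be positive on $(0,1]$ and nondecreasing, because
$E_2$ is lattice isomorphic to $\ell_2$ with constant $\sqrt2$. The target
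may be taken to be $\ell_\infty$ throughout, since the spaces $X$ above
embed in it isometrically. The lack of uniform constants noted in
\cite[Section~12]{Ma} is therefore unavoidable for any proof.

\begin{remark}[Hypotheses]
Local boundedness of the domain is used whenever a sequence is
normalized, and in Lemma~\ref{lem:uniform}. We do not know whether
Theorem~\ref{thm:main} holds for Fr\'echet lattices.
\end{remark}

\begin{remark}[Results used]
Theorem~\ref{thm:main} depends only on the textbook facts about vector
lattices and $F$-seminorms recalled in Section~\ref{sec:prelim}. The
examples in Theorem~\ref{thm:constants} depend on Theorem~\ref{thm:OS}
and on the uniform continuity of the Mazur map.
\end{remark}

\end{document}
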